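\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
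\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title[Exact injective dimension of $D$- and $F$-modules]{The exact injective dimension of $D$-modules and $F$-modules, and the range of the dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a nonzero $D$-module over $R=k[[x_1,\ldots,x_n]]$, where $k$ is any field, with support $Z$ of dimension $d$. If $M$ is generated by fewer than $|R|$ elements, we prove that $\injdim_R M$ is $d$ when there is a nonzero $D$-linear map $M\to H^{n-d}_Z(R)$, and $d-1$ otherwise. The bound on the number of generators is optimal. A parallel formula holds for $F$-finite $F$-modules over any regular ring of characteristic $p$. We extend the lower bound $d-1$ to countably generated modules over complete local rings and to the local cohomology of unramified regular rings. We also show that it holds for the local cohomology of all finitely generated modules over affine $k$-algebras if and only if $k$ has infinite transcendence degree over its prime field.
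\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a nonzero module over a noetherian ring $R$, and let $d=\dim\Supp_R M$. Lyubeznik proved that $\injdim_R M\leq d$ when $M$ is a $D$-module over a formal power series ring over a field \cite{L93,L00a} or an $F$-module over a regular ring of characteristic $p>0$ \cite{L97}. Switala and Zhang \cite{SZ} proved the lower bound
\begin{equation}\label{lower}
\injdim_R M\geq \dim\Supp_R M-1
\end{equation}
for holonomic $D$-modules in characteristic zero and for $F$-finite $F$-modules. The injective dimension of these modules is therefore $d-1$ or $d$. Their theorem does not say which value occurs. Nor does it say how much finiteness is needed, although the injective hulls $E(R/\fp)$ show that some is.

We settle both points. For a regular local ring $(R,\fm)$, let $\widetilde R$ denote a complete flat local extension with maximal ideal $\fm\widetilde R$ and algebraically closed residue field.

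\begin{mainthm}[Theorems \ref{thmD} and \ref{thmF}]
Let $M$ be a nonzero $R$-module whose support $Z$ has finite dimension $d$.
\begin{enumerate}[(a)]
\item Suppose that $R=k[[x_1,\ldots,x_n]]$, where $k$ is any field and $n\geq1$, and that $M$ is a $D$-module generated by fewer than $|R|$ elements (for instance, by countably many). Then
\[
\injdim_R M=\begin{cases} d&\text{if }\Hom_D(M,H^{n-d}_Z(R))\neq0,\\ d-1&\text{otherwise.}\end{cases}
\]
\item Suppose that $R$ is regular of characteristic $p>0$ and that $M$ is an $F$-finite $F$-module. Then $\injdim_RM=d$ if, for some maximal ideal $\fm$, there is a nonzero morphism of $F$-modules $\widetilde{R_\fm}\otimes_RM\to H^{\hgt\fm-d}_Z(\widetilde{R_\fm})$. Otherwise $\injdim_RM=d-1$.
\end{enumerate}
\end{mainthm}

For $n\geq2$, the fraction field of $R$ shows that the bound on the number of generators in (a) cannot be raised. Part (a) implies that, among all simple $D$-modules with a given support, exactly one has injective dimension $d$, namely the intersection homology module (Corollary \ref{simple}). We also obtain the dimension of every term of the minimal injective resolution, which answers the question at the end of \cite{SZ} (Corollary \ref{shape}).

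The lower bound in (a) makes no use of differential operators or of regularity. It is a case of the following result.

\begin{thm}[Theorem \ref{thmlocal}]\label{introlocal}
Let $(R,\fm,k)$ be a noetherian local ring and $\lambda$ an infinite cardinal. The bound \eqref{lower} holds for all nonzero modules with at most $\lambda$ generators if and only if every prime $\fp$ with $\dim R/\fp=2$ is contained in more than $\lambda$ primes. This is the case if $\lambda<|k|$, or if $R$ is complete and $\lambda<|R|$.
\end{thm}

In particular, \eqref{lower} holds for every nonzero local cohomology module $H^j_I(N)$ of a finitely generated module over a complete local ring. It is natural to ask whether this remains true over every noetherian ring. The answer is no, as part (c) of the next theorem shows.

\begin{thm}[Theorems \ref{thmunram} and \ref{thmaffine}, Proposition \ref{ramified}]\label{introlc}\leavevmode
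\begin{enumerate}[(a)]
\item If $R$ is an unramified regular ring (for instance, a smooth $\ZZ$-algebra) and $H^j_I(R)\neq0$ has support of dimension $d$, then its injective dimension is $d-1$, $d$ or $d+1$. Over ramified regular local rings there is no upper bound in terms of $d$.
\item If a field $k$ has infinite transcendence degree over its prime field, then $\injdim_RH^j_I(N)\geq\dim\Supp_RH^j_I(N)$ for every nonzero local cohomology module of a finitely generated module $N$ over a finitely generated $k$-algebra $R$.
\item For every other field $k$ and every $d$, there is such a module over a polynomial ring over $k$ whose support has dimension $d$ and whose injective dimension is $175$.
\end{enumerate}
\end{thm}

Hellus \cite{Hel} asked when the injective dimension of $H^j_I(R)$ equals the dimension of its support, and gave examples where it does not. Equality was proved for polynomial rings and other regular affine algebras by Puthenpurakal \cite{Put}, Zhang \cite{Zha} and Islam \cite{Isl}. Independently of \cite{SZ}, Dorreh \cite{Dor} proved \eqref{lower} over regular local rings, for $F$-finite $F$-modules and, in equal characteristic zero, for the modules $H^j_I(R)_f$. Islam \cite{Isl} proved it for Lyubeznik functors over differentiably admissible algebras in characteristic zero. All these lower bounds concern regular rings containing a field. In Theorem \ref{introlc}(a), the upper bound $d+1$ is due to Zhou \cite{Zho}, and the ramified examples are a variation on a construction of Ma \cite{Ma}.

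All our lower bounds come from a version of Bass's lemma \cite{Bass} for modules that are not finitely generated. It holds outside a set of \emph{exceptional} primes, which we introduce in section \ref{secexc} and avoid by counting in section \ref{seclocal}. The Main Theorem is proved in sections \ref{secD} and \ref{secF}, and Theorem \ref{introlc} in sections \ref{secmixed} and \ref{secaffine}. We do not settle \eqref{lower} for $H^j_I(R)$ when $R$ is a ramified regular local ring that is not complete and has countable residue field (Question \ref{open}).

\section{Preliminaries on local cohomology, $D$-modules and $F$-modules}

Apart from rings of operators, all rings are commutative and noetherian. We abbreviate $\dim\Supp_RM=\sup\{\dim R/\fp: M_\fp\neq0\}$ to $\dim M$; the dimension of $M_\fp$ is taken over $R_\fp$. Both $\dim M$ and $\injdim_RM$ are the suprema of their values on the localizations at maximal ideals. We write $\kappa(\fp)$ for the residue field of $R_\fp$ and $E^\bullet(M)$ for the minimal injective resolution of $M$. The Bass number $\mu^i(\fp,M)=\dim_{\kappa(\fp)}\Ext^i_{R_\fp}(\kappa(\fp),M_\fp)$ is the multiplicity of $E(R/\fp)$ in $E^i(M)$. For an infinite cardinal $\lambda$, a module is \emph{$\lambda$-generated} if it has a generating set of cardinality at most $\lambda$. The extension $\widetilde R$ of the introduction exists by \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}, and it is regular of the same dimension as $R$.

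\subsection{Local cohomology}
We use freely that local cohomology is computed by \v Cech complexes and commutes with flat base change. For a specialization-closed set $Z\subseteq \Spec R$, the functor $H^i_Z$ is the direct limit of the $H^i_I$ with $V(I)\subseteq Z$.

\begin{prop}\label{lc}
Let $M$ be an $R$-module and $\fp$ a prime.
\begin{enumerate}[(a)]
\item If $H^i_\fp(M)_\fp\neq0$, then $\mu^i(\fp,M)\neq0$ and $i\leq\dim M_\fp$.
\item If $H^j_\fp(M)_\fp$ is injective for all $j$, then $\mu^i(\fp,M)=\mu^0(\fp,H^i_\fp(M))$ \cite[Lemma 1.4]{L93}.
\item If $M$ is $\lambda$-generated, so is $H^i_I(M)$ for every ideal $I$.
\end{enumerate}
\end{prop}

Part (a) follows from the complex $\Gamma_\fp(E^\bullet(M))_\fp$ and Grothendieck's vanishing theorem. Part (c) follows from the \v Cech complex, since submodules of $\lambda$-generated modules are $\lambda$-generated.

\subsection{$D$-modules}
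Let $R=k[[x_1,\ldots,x_n]]$, where $k$ is a field. The ring $D$ of $k$-linear differential operators is free, as a left and as a right $R$-module, on the operators $\partial^{[\alpha]}$ given by $\partial^{[\alpha]}(x^\beta)=\binom\beta\alpha x^{\beta-\alpha}$. The ring of operators of the faithfully flat extension $R'=\bar k[[x_1,\ldots,x_n]]$ is $D'=R'\otimes_RD$, so $R'\otimes_R-$ takes (left) $D$-modules to $D'$-modules. In characteristic $p$, we write $F$ for base change along Frobenius.

\begin{prop}\label{Dfacts}\leavevmode
\begin{enumerate}[(a)]
\item The modules $H^j_I(R)$ have finite length over $D$, and so do iterated local cohomology modules of $R$ (\cite[\S2]{L93}, \cite[\S5]{L97}; by the base change above, one may assume $k=\bar k$).
\item If $k$ has characteristic zero, then $H^j_\fp(M)_\fp$ is injective for every $D$-module $M$, every prime $\fp$ and every $j$ \cite[Lemma 3.4]{SZ}.
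\item If $k$ is perfect of characteristic $p$, then $D$ is the union of the rings $D_e=\End_{R^{p^e}}(R)$. The functor $F^e$ is an equivalence from $R$-modules to $D_e$-modules, and $F$ induces an autoequivalence of the category of $D$-modules \cite{ABL}.
\end{enumerate}
\end{prop}

\subsection{$F$-modules}
Let $R$ be regular of characteristic $p>0$, so that $F$ is exact and faithful. An \emph{$F$-module} is an $R$-module $M$ with an isomorphism $\theta_M\colon M\to F(M)$, and morphisms are the $R$-linear maps compatible with these isomorphisms. It is \emph{$F$-finite} if it is the direct limit of a system $L\to F(L)\to F^2(L)\to\cdots$ induced by a map $L\to F(L)$ with $L$ finitely generated. This map can be taken to be injective \cite[Proposition 2.3]{L97}.

\begin{prop}\label{Ffacts}\leavevmode
\begin{enumerate}[(a)]
\item Every nonzero $F$-module satisfies $\injdim_RM\leq\dim M$ \cite[Theorem 1.4]{L97}.
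\item $F$-finiteness is preserved by $F$-submodules, quotients, localization at an element, local cohomology, and base change to another regular ring. $F$-finite $F$-modules have finite Bass numbers and finitely many associated primes \cite[\S2]{L97}.
\item $\Ass F(Q)=\Ass Q$ for every $R$-module $Q$ \cite[Corollary 1.6]{HS}.
\item If $R=k[[x_1,\ldots,x_n]]$ with $k$ perfect, every $F$-module $M$ is a $D$-module, with $D_e$ acting through $M\cong F^e(M)$. This is compatible with localization and local cohomology. If $M$ is $F$-finite, it has finite length over $D$ \cite[\S5]{L97}.
\end{enumerate}
\end{prop}

\section{Exceptional primes}\label{secexc}

We say that a prime $\fq$ \emph{covers} a prime $\fp$ if $\fp\subsetneq\fq$ and no prime lies strictly between them. Bass's lemma says that in this case $\mu^i(\fp,M)\neq0$ implies $\mu^{i+1}(\fq,M)\neq0$, provided $M$ is finitely generated. The following definition isolates the obstruction for other modules.

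\begin{definition}
Let $H$ be an $R$-module and $\fp$ a prime. A prime $\fq$ covering $\fp$ is \emph{exceptional} for $H$ if $\Hom_R(\kappa(\fp)\oplus\kappa(\fq),H_\fq)\neq0$. We denote the set of these primes by $X_\fp(H)$, and call $H$ \emph{tame} if $X_\fp(H)$ is finite for every $\fp$.
\end{definition}

The exact sequence in the next proof plays a similar role in \cite{Put} and \cite{Dor}.

\begin{lem}\label{step}
Let $M$ be an $R$-module and $H=H^i_\fp(M)$, and suppose that $H_\fp\neq0$. If $\fq$ covers $\fp$ and $\fq\notin X_\fp(H)$, then $H^{i+1}_\fq(M)_\fq\neq0$.
\end{lem}

\begin{proof}
We may assume that $R$ is local with maximal ideal $\fq$. Choose $x\in\fq\setminus\fp$. Since $\fp+(x)$ is $\fq$-primary, there is an exact sequence $H\to H_x\to H^{i+1}_\fq(M)$. The kernel of the first map is $\Gamma_\fq(H)$, which is zero because $\Hom_R(\kappa(\fq),H)=0$. If $H^{i+1}_\fq(M)=0$, then $H=H_x$. In that case $(0:_H\fp)$ is a nonzero module over $(R/\fp)_x=\kappa(\fp)$, contrary to $\fq\notin X_\fp(H)$.
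\end{proof}

\begin{lem}\label{filtration}
Let $H$ be the union of a well-ordered chain of submodules $H_\alpha$, with $H_0=0$ and $H_\beta=\bigcup_{\alpha<\beta}H_\alpha$ for limit ordinals $\beta$. If each $Q_\alpha=H_{\alpha+1}/H_\alpha$ is finitely generated, then $X_\fp(H)\subseteq\bigcup_\alpha\Ass Q_\alpha$ for every $\fp$.
\end{lem}

\begin{proof}
Let $\fq$ cover $\fp$ and lie in no $\Ass Q_\alpha$. Localize at $\fq$. Every map from $\kappa(\fp)\oplus\kappa(\fq)$ has image in $\Gamma_\fp(H)$, so after intersecting the chain with this submodule we may assume that $H$ is $\fp$-torsion. Then $\Ass Q_\alpha\subseteq\{\fp\}$. An element $x\in\fq\setminus\fp$ is therefore a nonzerodivisor on every $Q_\alpha$, and hence on every $H/H_\alpha$. In particular $\Hom_R(\kappa(\fq),H)=0$.

Suppose that $0\neq u\in\bigcap_mx^mH$, and choose $\alpha$ with $u\in H_{\alpha+1}\setminus H_\alpha$. If $u=x^mv$, then $v\in H_{\alpha+1}$. So the image of $u$ in $Q_\alpha$ lies in $\bigcap_mx^mQ_\alpha$, which is zero by Krull's intersection theorem. This contradiction shows that $\bigcap_m x^mH=0$. As $\kappa(\fp)$ is divisible by $x$, we get $\Hom_R(\kappa(\fp),H)=0$.
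\end{proof}

\begin{prop}\label{few}\leavevmode
\begin{enumerate}[(a)]
\item If $H$ is $\lambda$-generated, then $|X_\fp(H)|\leq\lambda$ for every $\fp$.
\item $F$-finite $F$-modules are tame.
\item Let $\cD$ be the ring of operators generated by $R$ and commuting derivations $\partial_1,\ldots,\partial_n$ of $R$. Finitely generated $\cD$-modules are tame.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{filtration}. For (a), well-order the generators and adjoin them one at a time. For (b), use the chain $0\subseteq L\subseteq F(L)\subseteq\cdots$. Its quotients are $L$ and the modules $F^e(F(L)/L)$, which together have finitely many associated primes by Proposition \ref{Ffacts}(c). For (c), let $H_e$ be the $R$-span of the elements $\partial^\alpha h$, where $|\alpha|<e$ and $h$ runs over a finite generating set. Then $\bigoplus_eH_{e+1}/H_e$ is finitely generated over a polynomial ring $R[\zeta_1,\ldots,\zeta_n]$. Its associated primes over $R$ are the contractions of its finitely many associated primes over that ring.
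\end{proof}

\begin{lem}\label{tame}\leavevmode
\begin{enumerate}[(a)]
\item Submodules and extensions of tame modules are tame.
\item If $R\to S$ is faithfully flat and $S\otimes_RH$ is a tame $S$-module, then $H$ is tame.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the left exactness of $\Hom$. For (b), let $\fq\in X_\fp(H)$ and choose a minimal prime $Q$ of $\fq S$. Then $Q\cap R=\fq$ and $\dim S_Q/\fp S_Q=1$, so $Q$ covers each minimal prime $P\subseteq Q$ of $\fp S$. The rings $\kappa(\fq)\otimes_RS_Q$ and $\kappa(\fp)\otimes_RS_Q$ are artinian. They therefore have finite filtrations whose quotients are $\kappa(Q)$ and fields $\kappa(P)$, respectively. A nonzero map $\kappa(\fp)\oplus\kappa(\fq)\to H_\fq$ remains nonzero after the faithfully flat base change $R_\fq\to S_Q$. Hence $Q\in X_P(S\otimes_RH)$ for some minimal prime $P$ of $\fp S$. This leaves finitely many possibilities for $Q$, and so for $\fq$.
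\end{proof}

\section{The lower bound over local rings}\label{seclocal}

In this section $(R,\fm,k)$ is a local ring. In the next two statements, $\nu$ is an infinite cardinal such that $|V(\fp)|\geq\nu$ whenever $\dim R/\fp=2$. One may always take $\nu=\aleph_0$.

\begin{lem}\label{count}
If $\dim R/\fp=e\geq2$, then at least $\nu$ primes $\fq\supseteq\fp$ satisfy $\dim R/\fq=e-1$.
\end{lem}

\begin{proof}
For $e=2$ this is the hypothesis. Let $e\geq3$, and fix $\fp'\supseteq\fp$ with $\dim R/\fp'=e-1$. By induction, at least $\nu$ primes $\fs\supseteq\fp'$ satisfy $\dim R/\fs=e-2$. For each such $\fs$, infinitely many primes lie strictly between $\fp$ and $\fs$; choose one, $\fq_\fs$, different from $\fp'$. Then $\dim R/\fq_\fs=e-1$, and $\fs$ is a minimal prime of $\fp'+\fq_\fs$. The map $\fs\mapsto\fq_\fs$ therefore has finite fibers, so its image has at least $\nu$ elements.
\end{proof}

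\begin{prop}\label{chain}
Let $M$ be a nonzero $R$-module of dimension $d$ such that $|X_\fp(H^i_\fp(M))|<\nu$ for all $\fp$ and $i$. Then for $0\leq i\leq d-1$ there is a prime $\fp_i$ with $\dim R/\fp_i=d-i$ and $\mu^i(\fp_i,M)\neq0$. In particular, $\injdim_RM\geq d-1$.
\end{prop}

\begin{proof}
By Proposition \ref{lc}(a), it suffices to arrange that $H^i_{\fp_i}(M)_{\fp_i}\neq0$. Choose $\fp_0\in\Supp_RM$ with $\dim R/\fp_0=d$. It is minimal in the support, so $H^0_{\fp_0}(M)_{\fp_0}=M_{\fp_0}\neq0$. Given $\fp_i$ with $i\leq d-2$, Lemma \ref{count} provides at least $\nu$ primes $\fq\supseteq\fp_i$ with $\dim R/\fq=d-i-1$. They all cover $\fp_i$, and one of them is not exceptional for $H^i_{\fp_i}(M)$. By Lemma \ref{step}, we may take it for $\fp_{i+1}$.
\end{proof}

The last assertion of the next theorem is a form of the prime avoidance of Burch \cite{Bur} and of Sharp and V\'amos \cite{SV}.

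\begin{thm}\label{thmlocal}
For an infinite cardinal $\lambda$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\injdim_RM\geq\dim M-1$ for every nonzero $\lambda$-generated $R$-module $M$.
\item $|V(\fp)|>\lambda$ for every prime $\fp$ with $\dim R/\fp=2$.
\end{enumerate}
These conditions hold if $\lambda<|k|$, or if $R$ is complete and $\lambda<|R|$.
\end{thm}

\begin{proof}
If (ii) holds, then by Propositions \ref{lc}(c) and \ref{few}(a) we may apply Proposition \ref{chain} with $\nu$ the successor of $\lambda$. This gives (i).

Suppose that (ii) fails for $\fp$. Inverting one nonzero element of each nonzero prime of $R/\fp$ produces $\kappa(\fp)$, which is therefore $\lambda$-generated. So is $E(R/\fp)$, being a countable union of $R_\fp$-modules of finite length. This module is injective of dimension $2$, so (i) fails.

For the last assertion, let $x,y$ be a system of parameters of a two-dimensional domain $R/\fp$, and let $C\subseteq R/\fp$ be a set of representatives for $k$. Consider the $|k|$ elements $x+cy$ with $c\in C$. If $R$ is complete, consider instead the $|k|^{\aleph_0}\geq|R|$ elements $x+\sum_{j\geq1}c_jy^j$ with $c_j\in C$. Each element of the family lies in a prime of height one. The difference of any two is a unit times a power of $y$, so no prime of height one contains two of them. This gives (ii).
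\end{proof}

\begin{cor}\label{lccomplete}
If $R$ is complete or $k$ is uncountable, then \eqref{lower} holds for every nonzero module $H^j_I(N)$ with $N$ finitely generated.
\end{cor}

\begin{proof}
These modules are countably generated, and a complete local ring of positive dimension is uncountable.
\end{proof}

\section{Injective dimension of $D$-modules}\label{secD}

In this section $R=k[[x_1,\ldots,x_n]]$, where $k$ is any field and $n\geq1$, and $\fm$ is its maximal ideal. We first record the upper bound in the localized form that we need. The argument in characteristic $p$ follows \cite{HS}.

\begin{lem}\label{upper}
If $M$ is a $D$-module and $\mu^i(\fp,M)\neq0$, then $i\leq\dim M_\fp\leq\dim M-\dim R/\fp$.
\end{lem}

\begin{proof}
Only the first inequality needs proof. Let $R'=\bar k[[x_1,\ldots,x_n]]$ and $M'=R'\otimes_RM$, and let $P$ be a minimal prime of $\fp R'$. The map $R_\fp\to R'_P$ is flat and local with artinian closed fiber. Hence $\dim M'_P=\dim M_\fp$ and $\Ext^i_{R'_P}(R'_P/\fp R'_P,M'_P)\neq0$, and the latter forces $\mu^i(P,M')\neq0$. We may thus assume that $k=\bar k$.

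By Proposition \ref{lc}(a,b), it suffices to show that each $H=H^j_\fp(M)_\fp$ is injective. In characteristic zero this is Proposition \ref{Dfacts}(b). In characteristic $p$, let $q=p^e$. By Proposition \ref{Dfacts}(c), $H\cong F^e(H_e)$ for some $R_\fp$-module $H_e$. Then $(0:_H\fp^{[q]})\cong F^e(0:_{H_e}\fp)$ is free, and hence injective, over the artinian Gorenstein ring $R_\fp/\fp^{[q]}R_\fp$. By the Artin--Rees lemma, any map from an ideal $J\subseteq R_\fp$ to $H$ kills $J\cap\fp^{[q]}R_\fp$ for large $q$. It then factors through a map from an ideal of $R_\fp/\fp^{[q]}R_\fp$ to $(0:_H\fp^{[q]})$, and so extends to $R_\fp$. Baer's criterion completes the proof.
\end{proof}

The next proposition computes the top Bass number. Its first step is the classical duality between the formal solutions of a $D$-module and its fiber. A result in the same spirit, for maps to $E(R/\fm)$ and de Rham cohomology, is \cite[Theorem 5.1]{HP}.

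\begin{prop}\label{duality}
Let $Z\subseteq\Spec R$ be a specialization-closed set of dimension at most $d$. For every $D$-module $M$ supported in $Z$, there is an isomorphism of $k$-vector spaces
\[
\Hom_k(\Ext^d_R(k,M),k)\cong\Hom_D(M,H^{n-d}_Z(R)).
\]
\end{prop}

\begin{proof}
The set $\Hom_R(D,k)$ of left $R$-linear maps is a $D$-module via $(\delta\varphi)(\epsilon)=\varphi(\epsilon\delta)$. The map $R\to\Hom_R(D,k)$ sending $f$ to $\epsilon\mapsto\epsilon(f)\bmod\fm$ is $D$-linear. It is bijective, because $\partial^{[\alpha]}(f)\bmod\fm$ is the coefficient of $x^\alpha$ in $f$. By adjunction, $\Hom_D(-,R)\cong\Hom_R(-,k)$ on $D$-modules. Put $c=n-d$. A free resolution over $D$ is also free over $R$, so
\[
\Ext^c_D(M,R)\cong\Ext^c_R(M,k)\cong\Hom_k(\Tor_c^R(k,M),k).
\]
The self-duality of the Koszul complex gives $\Tor^R_c(k,M)\cong\Ext^d_R(k,M)$.

Now let $\mathcal C$ be the category of $D$-modules supported in $Z$. The functor $\Gamma_Z$ from $D$-modules to $\mathcal C$ is right adjoint to the exact inclusion, so it preserves injectives. Since $D$ is free over $R$, injective $D$-modules are injective over $R$, and the derived functors of $\Gamma_Z$ are the $H^b_Z$ with their usual $D$-module structure. We obtain a spectral sequence
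\[
\Ext^a_{\mathcal C}(M,H^b_Z(R))\Longrightarrow\Ext^{a+b}_D(M,R).
\]
All primes in $Z$ have height at least $c$, so $H^b_Z(R)=0$ for $b<c$. Therefore $\Ext^c_D(M,R)\cong\Hom_D(M,H^c_Z(R))$.
\end{proof}

\begin{thm}\label{thmD}
Let $M$ be a nonzero $D$-module with support $Z$ of dimension $d$. Then $\injdim_RM=d$ if and only if $\Hom_D(M,H^{n-d}_Z(R))\neq0$. If this space is zero and $M$ is generated over $D$ by fewer than $|R|$ elements, then $\injdim_RM=d-1$.
\end{thm}

\begin{proof}
By Lemma \ref{upper}, $\injdim_RM\leq d$, with equality exactly when $\mu^d(\fm,M)\neq0$. Proposition \ref{duality} now gives the first statement. Since $D$ is a countably generated $R$-module and $R$ is uncountable, the module in the second statement is $\lambda$-generated over $R$ for some infinite $\lambda<|R|$. So $\injdim_RM\geq d-1$ by Theorem \ref{thmlocal}.
\end{proof}

A simple $D$-module $M$ has support $V(\fp)$ for a prime $\fp$, since $\Gamma_\fp(M)=M$ for any $\fp\in\Ass M$. Conversely, for each $\fp$ the $D$-module $H^{\hgt\fp}_\fp(R)$ is nonzero and of finite length. It embeds in $E(R/\fp)$, so any two of its nonzero submodules meet. It therefore has a unique simple $D$-submodule $\mathcal L(\fp)$, the \emph{intersection homology module} (see \cite{Bli}).

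\begin{cor}\label{simple}
Let $M$ be a simple $D$-module with support $V(\fp)$. Then $\injdim_RM=\dim R/\fp$ if $M\cong\mathcal L(\fp)$, and $\injdim_RM=\dim R/\fp-1$ otherwise.
\end{cor}

\begin{proof}
The module $M$ is cyclic, and it has a nonzero map to $H^{\hgt\fp}_\fp(R)$ if and only if it is isomorphic to $\mathcal L(\fp)$.
\end{proof}

\section{Injective dimension of $F$-finite $F$-modules}\label{secF}

We turn to part (b) of the Main Theorem. The inequality $\injdim_RM\geq d-1$ below is \cite[Theorem 7.2]{SZ}; the formula that decides between the two values is what we add.

\begin{thm}\label{thmF}
Let $R$ be a regular ring of characteristic $p>0$, and let $M$ be a nonzero $F$-finite $F$-module whose support $V(I)$ has finite dimension $d$. For every maximal ideal $\fm$,
\[
\mu^d(\fm,M)=\dim_{\FF_p}\Hom_F\bigl(\widetilde{R_\fm}\otimes_RM,\ H^{\hgt\fm-d}_I(\widetilde{R_\fm})\bigr).
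\]
If one of these numbers is nonzero, then $\injdim_RM=d$. Otherwise $\injdim_RM=d-1$.
\end{thm}

\begin{proof}
By Propositions \ref{Ffacts}(b) and \ref{few}(b), we may apply Proposition \ref{chain} with $\nu=\aleph_0$ to each nonzero localization $M_\fm$. So $\injdim_RM\geq d-1$. By Proposition \ref{Ffacts}(a), $\injdim_RM\leq d$, and $\mu^d(\fp,M)\neq0$ forces $\dim M_\fp=d$, hence forces $\fp$ to be maximal. It remains to prove the formula.

Write $S=\widetilde{R_\fm}=k[[x_1,\ldots,x_n]]$, $M'=S\otimes_RM$ and $N=H^{n-d}_I(S)$. Since $S$ is flat over $R$ with maximal ideal $\fm S$, we have $\mu^d(\fm,M)=\mu^d(\fm S,M')$ and $\dim S/IS\leq d$. This Bass number is finite, so by Proposition \ref{duality} it equals $\dim_k\Hom_D(M',N)$.

The operator $\Phi(\varphi)=\theta_N^{-1}\circ F(\varphi)\circ\theta_{M'}$ on $\Hom_S(M',N)$ is injective and $p$-linear, and its fixed points are the morphisms of $F$-modules. By Propositions \ref{Dfacts}(c) and \ref{Ffacts}(d), the image of $\Phi^e$ consists exactly of the $D_e$-linear maps. So $\Hom_D(M',N)=\bigcap_e\im\Phi^e$ is stable under $\Phi$ and contains its fixed points. An injective $p$-linear operator on a finite-dimensional vector space over an algebraically closed field has a basis of fixed vectors, and its fixed points are the $\FF_p$-span of that basis. The formula follows.
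\end{proof}

\begin{cor}\label{shape}
Let $M\neq0$ be a $D$-module as in part (a) of the Main Theorem, or an $F$-finite $F$-module over a regular local ring. Then $\dim E^i(M)=\dim M-i$ for $0\leq i\leq\injdim_RM$.
\end{cor}

\begin{proof}
Lemma \ref{upper} and Proposition \ref{Ffacts}(a), the latter applied to the localizations of $M$, give $\dim E^i(M)\leq\dim M-i$. This suffices if $i=\dim M$. For smaller $i$, Proposition \ref{chain} gives equality.
\end{proof}

In particular, if the last term of $E^\bullet(M)$ is supported only at the maximal ideal, then $\injdim_RM=\dim M$. This answers \cite[Question 7.3]{SZ}. For holonomic and $F$-finite modules, the answer can also be deduced from \cite[Propositions 6.1 and 7.1]{SZ}.

\section{Injective dimension in mixed characteristic}\label{secmixed}

We call a regular ring $R$ \emph{unramified} if, for each maximal ideal $\fm$, either $R_\fm$ contains a field or the residue characteristic $p$ does not lie in $\fm^2R_\fm$. Such a ring may be countable, so Theorem \ref{thmlocal} is not enough. We prove tameness instead. As in \cite{L00b}, we treat separately the primes that contain $p$ and those that do not.

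\begin{prop}\label{unramtame}
If $R$ is an unramified regular local ring, then $H=H^i_J(H^j_I(R))$ is tame for all $i,j$ and all ideals $I,J$.
\end{prop}

\begin{proof}
By Lemma \ref{tame}(b), we may replace $R$ by $\widetilde R$, which is again unramified. If $R$ contains a field, then $H$ is $F$-finite or, in characteristic zero, finitely generated over $D$, and Proposition \ref{few} applies. Otherwise $R=W[[x_1,\ldots,x_n]]$, where $W$ is the ring of Witt vectors of an algebraically closed field $k$. Then $H$ is a module over $\cD=\bigoplus_\alpha R\,\partial^{[\alpha]}$, and $\cD/p\cD$ is the ring $D$ of operators on $R/pR=k[[x_1,\ldots,x_n]]$.

Suppose first that $p\notin\fp$. For $f\in R$, the module $R_f[1/p]$ has finite length over $\cD[1/p]$, the ring generated by $R[1/p]$ and the partial derivatives \cite{L00b,NB}. Hence so does $H[1/p]$, a subquotient of a finite sum of such modules. By Proposition \ref{few}(c), only finitely many members of $X_\fp(H)$ do not contain $p$. The other members are minimal primes of $\fp+(p)$. So $X_\fp(H)$ is finite.

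If $p\in\fp$, then $X_\fp(H)=X_\fp(0:_Hp)$, and it suffices to show that $(0:_Hp)$ is tame. Let $\mathcal S$ be the class of $\cD$-modules of finite length whose composition factors occur in $F$-finite $F$-modules over $R/pR$. This class is closed under subquotients and extensions. By Proposition \ref{Ffacts}(b,d), it is closed under localization at an element, and hence under local cohomology.

Every member of $\mathcal S$ is tame. Indeed, let $G$ be an $F$-finite $F$-module over $R/pR$. Since $F$ is an autoequivalence of $D$-modules and $\theta_G$ is $D$-linear, the $D$-module socle of $G$ is an $F$-submodule. The layers of the socle filtration are therefore $F$-finite, and each composition factor of $G$ embeds in one of them. A tame $R/pR$-module is tame over $R$, so Proposition \ref{few}(b) and Lemma \ref{tame}(a) prove the claim.

Finally, let $N$ be a $\cD$-module such that $(0:_Np)$ and $N/pN$ belong to $\mathcal S$. Let $Y$ be the tensor product of the complex $N\xrightarrow{p}N$, placed in degrees $0$ and $1$, with the \v Cech complex of an ideal $\fa$. There are exact sequences of $\cD$-modules
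\begin{gather*}
H^l_\fa(0:_Np)\to H^l(Y)\to H^{l-1}_\fa(N/pN),\\
0\to H^{l-1}_\fa(N)/pH^{l-1}_\fa(N)\to H^l(Y)\to(0:_{H^l_\fa(N)}p)\to0.
\end{gather*}
The first shows that $H^l(Y)\in\mathcal S$ for all $l$. The second then shows that every $H^l_\fa(N)$ satisfies the hypothesis imposed on $N$. Applying this twice, starting with $N=R$, gives $(0:_Hp)\in\mathcal S$.
\end{proof}

\begin{thm}\label{thmunram}
Let $R$ be an unramified regular ring and $M=H^j_I(R)\neq0$. Then
\[
\dim M-1\leq\injdim_RM\leq\dim M+1.
\]
\end{thm}

\begin{proof}
We may assume that $R$ is local. The lower bound follows from Propositions \ref{unramtame} and \ref{chain}, with $\nu=\aleph_0$. The upper bound is \cite[Theorem 5.1]{Zho} in mixed characteristic, and follows from \cite{HS,L93} otherwise.
\end{proof}

\begin{remark}\label{three}
All three values occur in unramified mixed characteristic. The value $\dim M$ occurs for $M=R$. If $x_1,x_2,x_3$ is a regular system of parameters of $R$, then $H^2_{(x_1x_2,x_1x_3)}(R)\cong E(R/(x_2,x_3))$ is injective of dimension one, as in \cite[Example 2.9]{Hel}. That $\dim M+1$ occurs was shown in \cite{HNPW}.
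\end{remark}

Over complete ramified regular local rings, the lower bound survives by Corollary \ref{lccomplete}. The upper bound does not. For $r=2$, the module below is Ma's example of an infinite-dimensional socle \cite{Ma}, found independently by W.~Zhang.

\begin{prop}\label{ramified}
For every $r\geq1$, there are a complete regular local ring $R$ and an ideal $I$ such that $M=H^{r+4}_I(R)$ satisfies $\dim M=0$ and $\injdim_RM\geq r$.
\end{prop}

\begin{proof}
Let $S=\ZZ_2[[w_1,\ldots,w_6]]$, and let $\fa\subseteq S$ be the monomial ideal of the six-vertex triangulation of the real projective plane. Then $H^4_\fa(S)\cong H^6_{(w)}(S/2S)$ and $H^j_\fa(S)=0$ for $j>4$; see \cite[\S4]{DSZ}. Put
\[
R=S[[u_1,\ldots,u_r,x_1,\ldots,x_r]]/(2+u_1x_1+\cdots+u_rx_r),\qquad I=\fa R+(x).
\]
The ring $R$ is regular, with regular system of parameters $w,u,x$. Since $x$ is a regular sequence and $H^4_\fa$ is right exact,
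\[
M\cong H^4_\fa(H^r_{(x)}(R))\cong H^4_\fa(S)\otimes_SH^r_{(x)}(R)\cong H^{r+6}_{(w,x)}(R/2R).
\]
After inverting any $u_i$, the ideal $(w,x)$ of $R/2R$ is generated by $r+5$ elements. So $M$ is supported at the maximal ideal. On the other hand,
\[
\Ext^r_R(R/(u),M)\cong M/(u)M\cong H^{r+6}_{(w,x)}(\FF_2[[w,x]])\neq0.\qedhere
\]
\end{proof}

\section{Injective dimension over affine algebras}\label{secaffine}

We now show that Corollary \ref{lccomplete} does not extend to all local rings, and determine the fields over which an affine counterexample exists.

\begin{thm}\label{thmaffine}
Let $k$ be a field.
\begin{enumerate}[(a)]
\item Suppose that $k$ has infinite transcendence degree over its prime field. If $R$ is a finitely generated $k$-algebra, $N$ is a finitely generated $R$-module and $M=H^j_I(N)\neq0$, then $\injdim_RM\geq\dim M$.
\item Suppose that this transcendence degree is finite. For every $d$, there are an ideal $I$ and a finitely generated module $N$ over $R=k[t_1,\ldots,t_d,x_1,\ldots,x_{175}]$ such that
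\[
H^6_I(N)\cong k(t_1,\ldots,t_d),
\]
with the $x_i$ acting as zero. This module has dimension $d$ and injective dimension $175$, both over $R$ and over its localization at the origin.
\end{enumerate}
\end{thm}

Part (b) needs two preparations. The first realizes the cokernel of a system of linear functional equations as a local cohomology module. It ends with a K\"unneth computation on a Segre product, in the manner of \cite{GW}.

\begin{prop}\label{realize}
Let $A$ be a $k$-algebra, let $B=A[y,z]$, and let $\Psi\colon B^a\to B^b$ be a map of the form $\Psi(f)=\sum_{j=1}^sG_j\,\sigma_j(f)$, where the $G_j$ are matrices over $B$ and the $\sigma_j$ are $A$-algebra endomorphisms of $B$, applied coordinatewise. Then there are an ideal $I$ and a finitely generated module $N$ over $A[x_1,\ldots,x_{175}]$ such that $H^6_I(N)$ is killed by the $x_i$ and is isomorphic to $\coker\Psi$ as an $A$-module.
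\end{prop}

\begin{proof}
After adding terms with $G_j=0$, we may assume that the identity and the translation $(y,z)\mapsto(y+1,z)$ occur among the $\sigma_j$.

Choose a coordinate line $\ell$ in a coordinate plane $\Pi\subseteq\PP^4_A$. Put $V=\PP^4_A\setminus\ell$ and $U=V\times_AV$, and identify the closed subscheme $X=\Pi\setminus\ell$ of $V$ with $\Spec B$. The line $\ell$ is defined by three variables. Since these form a regular sequence over $B$,
\[
H^0(X\times_AV,\cO)=B\quad\text{and}\quad H^1(X\times_AV,\cO)=0,
\]
and likewise for $V\times_AX$. Since $V$ is covered by three affine open sets, the double \v Cech complex shows that quasi-coherent sheaves on $U$ have no cohomology above degree $4$.

Let $\gamma_j=(\Spec\sigma_j,\mathrm{id})\colon X\to X\times_AX\subseteq U$. This closed immersion factors through $X\times_AV$ and through $V\times_AX$. On global functions, it induces $\sigma_j$ from the first and the identity from the second. Let $\mathcal K$ be the kernel of the sum map $(\cO_{V\times_AX}^b)^s\to\cO_{V\times_AX}^b$, a free $\cO_{V\times_AX}$-module. Define a map of coherent sheaves on $U$ by
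\[
\psi\colon\cO^a_{X\times_AV}\oplus\mathcal K\to\bigoplus_{j=1}^s\gamma_{j*}\cO_X^b,\qquad (f,(h_j)_j)\mapsto(G_j\gamma_j^*f+\gamma_j^*h_j)_j.
\]
The graphs of the identity and of the translation are disjoint, so at each point of $U$ some summand of the target vanishes. Hence $\psi$ is surjective, already on $\mathcal K$. The cokernel of $\psi$ on global sections is the quotient of $(B^b)^s$ by the tuples with sum zero and the tuples $(G_j\sigma_j(f))_j$. Summation identifies it with $\coker\Psi$. As the source of $\psi$ has no first cohomology, $\mathcal F=\ker\psi$ satisfies $H^1(U,\mathcal F)\cong\coker\Psi$.

Next let $Y=U\times_k\PP^6_k$ and $\mathcal G=\mathcal F\boxtimes\Omega^4_{\PP^6_k}$. The Segre embedding of $\PP^4\times\PP^4\times\PP^6$ makes $Y$ a locally closed subscheme of $\PP^{174}_A$. By the K\"unneth formula,
\[
H^5(Y,\mathcal G(l))\cong\bigoplus_{v=0}^5H^{5-v}(U,\mathcal F(l,l))\otimes_kH^v(\PP^6_k,\Omega^4(l)).
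\]
The term $v=0$ vanishes, because $U$ has no cohomology in degree $5$. For $0<v<6$, the space $H^v(\PP^6_k,\Omega^4(l))$ is $k$ if $(v,l)=(4,0)$ and is zero otherwise; this follows from the Koszul complex in any characteristic. Thus $H^5(Y,\mathcal G(l))$ is $\coker\Psi$ for $l=0$ and is zero for $l\neq0$.

Finally, let $I\subseteq(x_1,\ldots,x_{175})$ be a homogeneous ideal defining $\overline Y\setminus Y$. Then $Y$ is closed in $\PP^{174}_A\setminus V_+(I)$, and $\mathcal G$ is a coherent sheaf on this open set. Extend it to a coherent sheaf on $\PP^{174}_A$, associated with a finitely generated graded module $N$. The \v Cech complex on homogeneous generators of $I$ gives
\[
H^6_I(N)\cong\bigoplus_{l\in\ZZ}H^5(Y,\mathcal G(l))\cong\coker\Psi.
\]
This graded module is concentrated in degree zero, so the $x_i$ kill it.
\end{proof}

\begin{remark}
For $A=k[t_1,t_2]$ and $\Psi(f)=t_1f(y,z)-f(t_2y,z)$, the cokernel is a direct sum of copies of the modules $A/(t_1-t_2^m)$, $m\geq0$, and its support is not closed. Local cohomology modules with nonclosed support were constructed earlier by Bhatt and Ma \cite{BM}.
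\end{remark}

The second preparation enumerates the nonzero polynomials by a linear recursion on digits. Recursions of this kind define the regular sequences of Allouche and Shallit \cite{AS}.

\begin{lem}\label{enumerate}
Let $\Lambda$ be $\ZZ$ or $\FF_p$, let $A_0=\Lambda[t_1,\ldots,t_r]$, and let $b=2r+2$. There are $b\times b$ matrices $T_1,\ldots,T_c$ over $A_0$ with the following property. Define column vectors $v_m$ by $v_0=(1,1,0,\ldots,0)^{\mathsf T}$ and
\[
v_{cm+j}=T_jv_m\qquad(m\geq0,\ 1\leq j\leq c),
\]
and let $g_m$ be the second coordinate of $v_m$. Then $\{g_m:m\geq0\}=A_0\setminus\{0\}$.
\end{lem}

\begin{proof}
Each positive integer is uniquely of the form $cm+j$, so the $v_m$ are exactly the vectors obtained from $v_0$ by applying words in the $T_j$. Write vectors as $(1,h,s_1,\ldots,s_r,u_1,\ldots,u_r)$. Consider the following moves, each of which changes one coordinate:
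\[
u_i\leftarrow\pm1,\qquad u_i\leftarrow t_lu_i\ \ (l<i),\qquad s_i\leftarrow s_i+u_i,\qquad h\leftarrow t_ih+s_i.
\]
If $\Lambda=\FF_p$, we add the moves $h\leftarrow\epsilon h$ for $\epsilon\in\FF_p^\times$. If $\Lambda=\ZZ$, we add $h\leftarrow-h$, $h\leftarrow2h$ and $h\leftarrow2h+1$. Since the first coordinate is always $1$, these finitely many moves are given by matrices, which we take for the $T_j$.

The coordinates $s_i$ and $u_i$ always lie in $\Lambda[t_1,\ldots,t_{i-1}]$. Hence every move preserves the condition $h\neq0$. Conversely, the added moves give $h$ any nonzero value in $\Lambda$, and the first three kinds of move give $s_i$ any value in $\Lambda[t_1,\ldots,t_{i-1}]$ without changing $h$. Let $g\in\Lambda[t_1,\ldots,t_i]$ be nonzero. By induction on $i$, we can make $h$ the leading coefficient of $g$ as a polynomial in $t_i$. Horner's rule, carried out by the moves $h\leftarrow t_ih+s_i$, then produces $h=g$.
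\end{proof}

\begin{proof}[Proof of Theorem \ref{thmaffine}]
(a) Let $\fp$ be a non-maximal prime such that $H=H^i_\fp(M)$ has $H_\fp\neq0$. We show that some prime $\fq$ covering $\fp$ is not exceptional for $H$. Since $\dim R/\fq=\dim R/\fp-1$ in an affine algebra, the induction in the proof of Proposition \ref{chain} then continues up to $i=\dim M$, which proves (a).

The data $R,I,N,\fp$ are defined over a finitely generated subfield $k_1\subseteq k$. Thus $R=R_1\otimes_{k_1}k$, $\fp=\fp_1R$ and $H=H_1\otimes_{k_1}k$, where $H_1$ is a countably generated $\fp_1$-torsion $R_1$-module. So $H$ is the union of an ascending sequence of submodules with quotients $R/\fs R$, for primes $\fs\supseteq\fp_1$ of $R_1$. Choose $a\in\kappa(\fp_1)$ and $a'\in k$, both transcendental over $k_1$. The ring $\kappa(\fp_1)\otimes_{k_1}k$ is a localization of $R/\fp$. It is not a field, because it is faithfully flat over $k_1(a)\otimes_{k_1}k_1(a')$, in which $a\otimes1-1\otimes a'$ is a nonzero nonunit. Hence some $\fq$ covering $\fp$ satisfies $\fq\cap R_1=\fp_1$. This prime is not associated to the domain $R/\fp_1R$, and it contains no $\fs\supsetneq\fp_1$. By Lemma \ref{filtration}, it is not exceptional.

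(b) Let $A=k[t_1,\ldots,t_d]$, let $\Lambda$ be the image of $\ZZ$ in $k$, and let $t_{d+1},\ldots,t_r$ be a transcendence basis of $k$ over its prime field. Since $A$ is algebraic over $A_0=\Lambda[t_1,\ldots,t_r]$, each element of the fraction field $K$ of $A$ has a denominator in $A_0\setminus\{0\}$. With the notation of Lemma \ref{enumerate}, $K$ is therefore the increasing union of the modules $A\cdot(g_0\cdots g_{m-1})^{-1}$. Sending $y^m$ to $(g_0\cdots g_{m-1})^{-1}$ gives an isomorphism of $A$-modules
\begin{equation}\label{presentation}
A[y]\Big/\sum_{m\geq0}A\,(y^m-g_my^{m+1})\cong K.
\end{equation}

Let $B=A[y,z]$, and view $B^b$ as a module of row vectors with standard basis $e_1,\ldots,e_b$. Let $\Psi\colon B^a\to B^b$ be the map whose components $B\to B^b$ are
\begin{align*}
f&\mapsto z^jf(y,z^c)\,e_i-f(y,z)\,e_iT_j&&(1\leq i\leq b,\ 1\leq j\leq c),\\
f&\mapsto f(y,0)\,\eta&&(\eta=e_1-e_2,\ e_3,\ \ldots,\ e_b),\\
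f&\mapsto f(y,0)\,e_1-y\,f(yz,0)\,e_2.
\end{align*}
It has the form required in Proposition \ref{realize}. Define an $A[y]$-linear surjection $\pi\colon B^b\to A[y]$ by $\pi(z^m\xi)=\xi v_m$ for $\xi\in A^b$. The images of the maps in the first row are spanned over $A[y]$ by the elements $z^{cm+j}\xi-z^m\xi T_j$. These lie in $\ker\pi$, and modulo them every element of $B^b$ reduces to an element of $A[y]^b$. The images of the maps in the second row span the kernel of $\pi$ on $A[y]^b$. So the first two rows together have image $\ker\pi$. The last map kills the multiples of $z$, and its composite with $\pi$ sends $y^m$ to $y^m-g_my^{m+1}$. By \eqref{presentation}, $\coker\Psi\cong K$.

Proposition \ref{realize} now gives $I$ and $N$ with $H^6_I(N)\cong K=\kappa(\fp)$, where $\fp=(x_1,\ldots,x_{175})$. The support $V(\fp)$ has dimension $d$. The injective dimension is that of the residue field of the regular local ring $R_\fp$, which is $175$. Localizing at the origin changes neither number.
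\end{proof}

The module $N$ in Theorem \ref{thmaffine}(b) cannot be replaced by the ring itself when $d>176$, by Theorem \ref{thmunram}. For the local cohomology of a regular ring, that theorem and Corollary \ref{lccomplete} leave one case of \eqref{lower}, which we have not been able to decide.

\begin{question}\label{open}
Let $R$ be a ramified regular local ring that is not complete and has countable residue field. Does every nonzero module $H^j_I(R)$ satisfy \eqref{lower}?
\end{question}

By \cite{Ma}, such modules can have infinitely many associated primes, so the finiteness arguments of section \ref{secmixed} do not carry over.

\begin{thebibliography}{99}

\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{The ring of $k$-regular sequences}, Theoret. Comput. Sci. 98 (1992), 163--197.

\bibitem{ABL} J. \`Alvarez Montaner, M. Blickle and G. Lyubeznik, \emph{Generators of $D$-modules in positive characteristic}, Math. Res. Lett. 12 (2005), 459--473.

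\bibitem{Bass} H. Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. 82 (1963), 8--28.

\bibitem{BM} B. Bhatt and L. Ma, \emph{Local cohomology modules with nonclosed support}, arXiv:2607.28096.

\bibitem{Bli} M. Blickle, \emph{The intersection homology $D$-module in finite characteristic}, Math. Ann. 328 (2004), 425--450.

\bibitem{Bur} L. Burch, \emph{Codimension and analytic spread}, Proc. Cambridge Philos. Soc. 72 (1972), 369--373.

\bibitem{DSZ} R. Datta, N. Switala and W. Zhang, \emph{Annihilators of $\mathcal D$-modules in mixed characteristic}, Math. Res. Lett. 30 (2023), 721--732.

\bibitem{Dor} M. Dorreh, \emph{On the injective dimension of $F$-finite modules and holonomic $D$-modules}, arXiv:1603.06639.

\bibitem{GW} S. Goto and K. Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan 30 (1978), 179--213.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

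\bibitem{HP} R. Hartshorne and C. Polini, \emph{Simple $D$-module components of local cohomology modules}, arXiv:1606.01278.

\bibitem{Hel} M. Hellus, \emph{A note on the injective dimension of local cohomology modules}, Proc. Amer. Math. Soc. 136 (2008), 2313--2321.

\bibitem{HNPW} D. J. Hern\'andez, L. N\'u\~nez-Betancourt, F. P\'erez and E. E. Witt, \emph{Lyubeznik numbers and injective dimension in mixed characteristic}, Trans. Amer. Math. Soc. 371 (2019), 7533--7557.

\bibitem{HS} C. Huneke and R. Y. Sharp, \emph{Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc. 339 (1993), 765--779.

\bibitem{Isl} S. S. Islam, \emph{Local cohomology modules of a regular affine domain}, arXiv:2511.05871.

\bibitem{L93} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. 113 (1993), 41--55.

\bibitem{L97} G. Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. 491 (1997), 65--130.

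\bibitem{L00a} G. Lyubeznik, \emph{Injective dimension of $D$-modules: a characteristic-free approach}, J. Pure Appl. Algebra 149 (2000), 205--212.

\bibitem{L00b} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules for regular local rings of mixed characteristic: the unramified case}, Comm. Algebra 28 (2000), 5867--5882.

\bibitem{Ma} L. Ma, \emph{Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964.

\bibitem{NB} L. N\'u\~nez-Betancourt, \emph{On certain rings of differentiable type and finiteness properties of local cohomology}, J. Algebra 379 (2013), 1--10.

\bibitem{Put} T. J. Puthenpurakal, \emph{On injective resolutions of local cohomology modules}, Illinois J. Math. 58 (2014), 709--718.

\bibitem{SV} R. Y. Sharp and P. V\'amos, \emph{Baire's category theorem and prime avoidance in complete local rings}, Arch. Math. 44 (1985), 243--248.

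\bibitem{SZ} N. Switala and W. Zhang, \emph{A dichotomy for the injective dimension of $F$-finite $F$-modules and holonomic $D$-modules}, arXiv:1708.06481.

\bibitem{Zha} W. Zhang, \emph{On injective dimension of $F$-finite $F$-modules and holonomic $D$-modules}, arXiv:1606.00536.

\bibitem{Zho} C. Zhou, \emph{Higher derivations and local cohomology modules}, J. Algebra 201 (1998), 363--372.

\end{thebibliography}

\end{document}
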